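\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lsup}[2]{{}^{#1}\!{#2}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\len}{length}

\title[Virtual Abelian Varieties without Trees]{Moduli of Virtual Abelian Varieties without Trees}
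\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Wu's theorem that Abelian varieties with real or quaternionic multiplication which are isogenous to their Galois conjugates are parametrised by Atkin-Lehner and class group quotients of Shimura varieties of square-free level. Earlier proofs locate the centre of a Galois orbit in a tree of isogenies. We replace the tree and its centre by one sum of lattices in the Tate module. This yields closed formulas for the distinguished member of the isogeny class, for its level structure and for the Galois action on the two.
\end{abstract}
\maketitle

\section*{Introduction}

In \cite{Elkies}, Elkies studied non-CM elliptic curves that are isogenous to all their conjugates over a number field $k$. For $k=\QQ$ these are the $\QQ$-curves, which Ribet \cite{Ribet92} related to Abelian varieties of $\GL_2$-type. Elkies proved that each such curve is isogenous to one coming from a $k$-point on the Atkin-Lehner quotient of a modular curve of square-free level. In higher dimension the corresponding notion is the following.

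\begin{defn}\label{defn:virtual}
An Abelian variety $A$ over $\bar k$ is \emph{$k$-virtual} if each $\sigma\in\Gal(\bar k/k)$ admits an isogeny $\mu:\lsup{\sigma}{A}\to A$ with $\mu\circ\lsup{\sigma}{\alpha}=\alpha\circ\mu$ for every $\alpha\in\End(A)$.
\end{defn}

Guitart and Molina \cite{GM} carried Elkies's theorem over to Abelian surfaces with quaternionic multiplication. Wu \cite{Wu} treated real and quaternionic multiplication over any totally real field $K$, where the Atkin-Lehner group has to be enlarged by the class group of $K$. Our aim is to reprove this result, the main one of \cite{Wu}. Theorem~\ref{thm:orbit} below contains Theorems~2.16, 2.18 and 2.21 of \cite{Wu}, and Theorem~\ref{thm:moduli} contains Theorems~2.19 and 2.22, with the same level. (See Remark~\ref{rmk:CM} for how the latter two must be read at CM points.) We do not revisit the classification of Hilbert modular surfaces in \cite[Sec.~3]{Wu}.

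The proofs in \cite{Elkies,GM,Wu} follow one plan, as do the account of Cremona and Najman \cite[Appendix]{CN} and Okumura's analogue for Drinfeld modules \cite{Okumura}. At each prime one forms a graph of isogenies and proves, or quotes, that it is a tree. The Galois orbit has a centre in this tree, which is a vertex or an edge. One then orients the central edges and assembles the centres into an Abelian variety with level structure.

We proceed differently. The maps $\mu\circ\sigma$ and their rational multiples form a group $\Gamma$ acting on the rational Tate module of $A$. For a prime $\lambda$ of $K$, let $\delta_\lambda(\gamma)\in\ZZ$ be the index of $\gamma T_\lambda$ in the Tate module $T_\lambda$, measured by length, and set
\[
M_\lambda^i=\sum_{\delta_\lambda(\gamma)\ge i}\gamma T_\lambda .
\]
Re-indexing the sum gives $\gamma M_\lambda^i=M_\lambda^{i+\delta_\lambda(\gamma)}$. The lattices $M^0_\lambda\subset M^{-1}_\lambda$ define an Abelian variety with level structure. Galois conjugation shifts the superscripts, and so do the Atkin-Lehner and class group operators. The theorem follows. No graph, fixed point theorem or factorisation of isogenies is needed, and no orientation is chosen. Real multiplication and the split and ramified quaternionic primes are distinguished only in one count of dimensions.

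Several ingredients have a history. Adding up the translates of a lattice is the classical way to find a lattice stable under a compact group \cite[Ch.~I, 1.1]{Serre}. That a group which is compact modulo the centre preserves a chain of lattices is known from the theory of $p$-adic norms and principal orders \cite{GI,BF}; the sum above is a direct way of writing such a chain down, and we use no result of that theory. The maps $\mu\circ\sigma$ appear in the work of Ellenberg and Skinner \cite{ES} on $\QQ$-curves, and degrees of isogenies modulo squares appear in \cite{Elkies,Ribet94}. What we add is the use of this sum in place of the tree, and the formulas that result.

The article has two sections. Sec.~\ref{sec:prelim} fixes the language of lattices and level structures. In Sec.~\ref{sec:moduli} we construct the filtrations, deduce the theorem on moduli spaces and give two examples.

\section{Abelian Varieties of $\GL_2$-type}\label{sec:prelim}

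Let $k$ be a number field with algebraic closure $\bar k\subset\CC$. Let $K$ be a number field with ring of integers $R$. Let $D$ be either $K$ or a quaternion division algebra over $K$, and write $[D:K]=d^2$. Fix a maximal order $S$ of $D$. The letter $\lambda$ denotes a prime of $R$, and as a subscript it denotes completion.

By an \emph{$S$-variety} we mean an Abelian variety $A$ over $\bar k$ of dimension $d[K:\QQ]$ with an embedding $S\hookrightarrow\End(A)$. In the terminology of \cite{Wu} it is of $\GL_2(K)$-type if $d=1$ and of $\GL_1(D)$-type if $d=2$. The conjugate $\lsup{\sigma}{A}$ is an $S$-variety on which $\alpha\in S$ acts as $\lsup{\sigma}{\alpha}$. We write $\End^0(A)=\End(A)\otimes\QQ$. A quasi-isogeny is a non-zero rational multiple of an isogeny.

\subsection{Lattices and Isogenies}

For an $S$-variety $A$, let $TA=\varprojlim A[n]=\prod_\lambda T_\lambda A$, and let $VA$ and $V_\lambda A$ be the tensor products of $TA$ and $T_\lambda A$ with $\QQ$. Thus $VA/TA$ is the torsion subgroup of $A$. A \emph{lattice} in $V_\lambda A$ is a full $R_\lambda$-lattice stable under $S_\lambda$. A lattice in $VA$ is a product $L=\prod L_\lambda$ of lattices with $L_\lambda=T_\lambda A$ for almost all $\lambda$.

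We recall the usual dictionary. Every lattice $L\subset VA$ equals $f(TA_L)$ for an $S$-linear quasi-isogeny $f:A_L\to A$, and $(A_L,f)$ is unique up to isomorphism. Indeed $A_L=A/(L/TA)$ if $L\supset TA$, and one reduces to this case by scaling. The finite $S$-submodules of $A_L$ are the quotients $L'/L$ for lattices $L'\supset L$, and $A_L/(L'/L)=A_{L'}$. We write
\[
\langle L,L'\rangle
\]
for the isomorphism class of the pair $(A_L,L'/L)$. It does not change when both lattices are multiplied by an element of $K^\times$. For a fractional ideal $\fa$ of $R$ we have $A_{\fa L}=A_L\otimes_R\fa$, and $\fa^{-1}L/L=A_L[\fa]$ if $\fa$ is integral.

For two lattices $L,L'$ in $V_\lambda A$, put
\[
[L:L']=\len_{S_\lambda}(L/N)-\len_{S_\lambda}(L'/N),
\]
where $N$ is any lattice contained in both. This index satisfies $[L:L'']=[L:L']+[L':L'']$ and is invariant under $S_\lambda$-linear automorphisms of $V_\lambda A$.

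\begin{lemma}\label{lemma:delta}
For an $S_\lambda$-linear automorphism $g$ of $V_\lambda A$, the integer $\delta_\lambda(g)=[L:gL]$ is independent of $L$. The map $\delta_\lambda$ is a homomorphism, and $\delta_\lambda(\varpi)=2$ for a uniformiser $\varpi$ of $R_\lambda$.
\end{lemma}

\begin{proof}
We have $[L':gL']=[L':L]+[L:gL]+[gL:gL']=[L:gL]$. Hence $\delta_\lambda(gh)=[L:hL]+[hL:ghL]=\delta_\lambda(h)+\delta_\lambda(g)$.

Since $H_1(A(\CC),\QQ)$ has dimension $2d$ over $K$, the space $L/\varpi L$ has dimension $2d$ over $R/\lambda$. The ring $S_\lambda$ is isomorphic to $R_\lambda$, to $\Mat_2(R_\lambda)$, or to the maximal order of a quaternion division algebra over $K_\lambda$, which is a local ring with residue field quadratic over $R/\lambda$ \cite[\S\S 13, 14, 17]{Reiner}. In each case there is just one simple module, and it has dimension $d$ over $R/\lambda$. So $L/\varpi L$ has length $2$.
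\end{proof}

\subsection{Level Structures}\label{sec:level}

Let $\fn$ be a square-free ideal of $R$.

\begin{defn}
A \emph{structure of level $\fn$} on an $S$-variety $B$ is an $S$-submodule $C=\bigoplus_{\lambda|\fn}C_\lambda$ of $B$ in which each $C_\lambda$ is a simple $S_\lambda$-module. The set of isomorphism classes of pairs $(B,C)$ is denoted by $\cY(\fn)$.
\end{defn}

Equivalently, $C$ is the image of an embedding $\eta:S/\cN\hookrightarrow B$ as in \cite{Wu}, where $\cN=\bigcap_{\lambda|\fn}\cM_\lambda$ and $\cM_\lambda$ is a maximal left ideal of $S$ containing $\lambda$. The choice of $\cM_\lambda$ is immaterial, because $S_\lambda$ has only one simple module.

For a fractional ideal $\fa$ and a prime $\lambda|\fn$, define operators on $\cY(\fn)$ by
\[
t_\fa(B,C)=(B\otimes_R\fa^{-1},\,C\otimes_R\fa^{-1}),\qquad
w_\lambda(B,C)=\bigl(B/C_\lambda,\,(C+B[\lambda])/C_\lambda\bigr).
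\]
Note that $B[\lambda]/C_\lambda$ is simple by Lemma~\ref{lemma:delta}. On $\langle L,L'\rangle$, the operator $t_\fa$ multiplies both lattices by $\fa^{-1}$, while $w_\lambda$ changes only the $\lambda$-components, by
\begin{equation}\label{eq:w}
(L_\lambda,L'_\lambda)\longmapsto(L'_\lambda,\lambda^{-1}L_\lambda).
\end{equation}
Hence these operators commute, $w_\lambda^2=t_\lambda$, and $t_\fa$ depends only on the class of $\fa$ in $\Cl(K)$. They also commute with Galois conjugation.

\begin{defn}
The \emph{extended Atkin-Lehner group} $\tilde W_\fn$ is the finite group generated by the $t_\fa$ and the $w_\lambda$. For $\fm|\fn$ we put $w_\fm=\prod_{\lambda|\fm}w_\lambda$.
\end{defn}

\subsection{Virtuality}

Call an $S$-variety \emph{$k$-virtual relative to $S$} if it is $S$-linearly isogenous to each of its $\Gal(\bar k/k)$-conjugates. This property is invariant under $S$-linear isogeny, and it agrees with Definition~\ref{defn:virtual} when the endomorphism algebra is $D$. The next lemma is needed only for those points of the moduli space that have extra endomorphisms. Its last step is the Skolem-Noether argument also used in \cite[Sec.~1.2]{Wu}.

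\begin{lemma}\label{lemma:extra}
If $B$ is $k$-virtual relative to $S$ and is not of CM-type, then it is $k$-virtual.
\end{lemma}

\begin{proof}
Let $E$ be a maximal subfield of $D$ and $Z$ its centraliser in $\End^0(B)$. The algebra $Z$ is semisimple, and its action on $H_1(B(\CC),\QQ)$ gives $E\subset Z\subset\Mat_2(E)$. If $Z\ne E$, then $Z$ contains a quadratic \'etale $E$-algebra. This has degree $2\dim B$ over $\QQ$, so $B$ would be of CM-type. Thus $Z=E$. The centre of $\End^0(B)$ therefore lies in $D$, and hence in $K$. In particular $\End^0(B)$ is simple.

Let $\mu:\lsup{\sigma}{B}\to B$ be an $S$-linear isogeny. The automorphism $\alpha\mapsto\mu\circ\lsup{\sigma}{\alpha}\circ\mu^{-1}$ of $\End^0(B)$ fixes the centre pointwise, so it has the form $\alpha\mapsto\beta\alpha\beta^{-1}$. A suitable integer multiple of $\beta^{-1}\mu$ is the isogeny required by Definition~\ref{defn:virtual}.
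\end{proof}

\section{Moduli of Virtual Abelian Varieties}\label{sec:moduli}

\subsection{Local Filtrations}\label{sec:filtrations}

Let $A$ be a $k$-virtual $S$-variety with $\End(A)=S$. We drop $A$ from the notation for its Tate modules. An element $\sigma\in\Gal(\bar k/k)$ acts on torsion points and so induces an $S$-linear isomorphism $\sigma:V\to V(\lsup{\sigma}{A})$, which carries $T$ onto $T(\lsup{\sigma}{A})$. Consider the following set of automorphisms of $V$:
\[
\Gamma=\{\mu\circ\sigma \mid \sigma\in\Gal(\bar k/k),\ \mu:\lsup{\sigma}{A}\to A\text{ an $S$-linear quasi-isogeny}\}.
\]
It is a group, because $(\mu\circ\sigma)(\nu\circ\tau)=(\mu\circ\lsup{\sigma}{\nu})\circ\sigma\tau$ and $(\mu\circ\sigma)^{-1}=\lsup{\sigma^{-1}}{(\mu^{-1})}\circ\sigma^{-1}$. It contains $K^\times$ and acts $S_\lambda$-linearly on each $V_\lambda$.

Since $A$ and its endomorphisms are defined over a finite extension of $k$, there are $\sigma_1,\dots,\sigma_r$ such that every conjugate of $A$ is $S$-linearly isomorphic to some $\lsup{\sigma_j}{A}$. Choose $S$-linear isogenies $\mu_j:\lsup{\sigma_j}{A}\to A$ and put $\gamma_j=\mu_j\circ\sigma_j$.

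\begin{lemma}\label{lemma:Gamma}
Let $\gamma=\mu\circ\sigma\in\Gamma$.
\begin{enumerate}
\item For lattices $L\subset L'$ in $V$, we have ${}^{\sigma}\langle L,L'\rangle=\langle\gamma L,\gamma L'\rangle$.
\item We have $\gamma T=a\gamma_jT$ for some $j$ and some $a\in K^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f:A_L\to A$ be the quasi-isogeny attached to $L$. The quasi-isogeny $f'=\mu\circ\lsup{\sigma}{f}$ from ${}^{\sigma}(A_L)$ to $A$ satisfies $f'\circ\sigma=\gamma\circ f$ on $VA_L$. So it identifies the Tate module of ${}^{\sigma}(A_L)$ with $\gamma L$, and the conjugate of the subgroup $L'/L$ with $\gamma L'/\gamma L$.

(2) Take an $S$-linear isomorphism $\phi:\lsup{\sigma_j}{A}\to\lsup{\sigma}{A}$. Then $a=\mu\phi\mu_j^{-1}\in\End^0(A)=D$ commutes with $S$, so $a\in K^\times$. Moreover $\gamma T=\mu\phi\,T(\lsup{\sigma_j}{A})=a\gamma_jT$.
\end{proof}

\begin{defn}
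For an $S$-linear isogeny $\mu:\lsup{\sigma}{A}\to A$, set
\[
\fd(\mu)=\prod_\lambda\lambda^{\delta_\lambda(\mu\circ\sigma)}.
\]
The \emph{level} $\fn(A)$ is the product of the primes $\lambda$ for which $\delta_\lambda$ takes an odd value on $\Gamma$.
\end{defn}

As $T/\mu\sigma T\cong\ker\mu$, the exponent of $\lambda$ in $\fd(\mu)$ is the length of the $\lambda$-primary part of $\ker\mu$. Write $\fd(\mu_j)=\fm_j\fa_j^2$ with $\fm_j$ square-free. By Lemmas~\ref{lemma:delta} and \ref{lemma:Gamma}(2), $\fn(A)$ is the least common multiple of $\fm_1,\dots,\fm_r$, so the product defining it is finite. An $S$-linear isogeny identifies the groups $\Gamma$ of its source and target, so $\fn(A)$ depends only on the $S$-linear isogeny class of $A$.

Now for $i\in\ZZ$ define
\begin{equation}\label{eq:M}
M_\lambda^i=\sum_{\gamma\in\Gamma,\ \delta_\lambda(\gamma)\ge i}\gamma T_\lambda .
\end{equation}

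\begin{prop}\label{prop:M}
The $M_\lambda^i$ form a decreasing sequence of lattices with the following properties.
\begin{enumerate}
\item $M_\lambda^0=M_\lambda^{-1}=T_\lambda$ for almost all $\lambda$.
\item $\gamma M_\lambda^i=M_\lambda^{i+\delta_\lambda(\gamma)}$ for $\gamma\in\Gamma$. In particular $\lambda M_\lambda^i=M_\lambda^{i+2}$.
\item $M_\lambda^{-1}/M_\lambda^0$ is simple if $\lambda|\fn(A)$, and is zero otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
The sequence decreases by definition. By Lemma~\ref{lemma:Gamma}(2), the terms of \eqref{eq:M} are the lattices $\lambda^n\gamma_jT_\lambda$ with $2n+\delta_\lambda(\gamma_j)\ge i$. Hence
\begin{equation}\label{eq:finite}
M_\lambda^i=\sum_{j=1}^r\lambda^{\lceil (i-\delta_\lambda(\gamma_j))/2\rceil}\gamma_jT_\lambda ,
\end{equation}
which is a lattice. For almost all $\lambda$ every $\gamma_jT_\lambda$ equals $T_\lambda$, and (1) follows. Since $\delta_\lambda$ is a homomorphism, re-indexing \eqref{eq:M} gives (2); for its second assertion, take for $\gamma$ a uniformiser lying in $K^\times$.

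If $\lambda\nmid\fn(A)$, no $\gamma$ has $\delta_\lambda(\gamma)=-1$, so $M_\lambda^{-1}=M_\lambda^0$. If $\lambda|\fn(A)$, the group $\delta_\lambda(\Gamma)$ contains $2$ and an odd number, so some $\gamma$ has $\delta_\lambda(\gamma)=1$. Then $[M_\lambda^{-1}:M_\lambda^0]=[M_\lambda^{-1}:\gamma M_\lambda^{-1}]=1$.
\end{proof}

Put $M^0=\prod M_\lambda^0$ and $M^{-1}=\prod M_\lambda^{-1}$. By parts (1) and (3) of the proposition,
\[
x=\langle M^0,M^{-1}\rangle
\]
is the class of a pair $(A_0,C)$ of level $\fn(A)$. The variety $A_0$ is $S$-linearly isogenous to $A$. So it is $k$-virtual, and $\End(A_0)=S$ by the maximality of $S$.

Let $\mu:\lsup{\sigma}{A}\to A$ be an $S$-linear isogeny. Write $\fd(\mu)=\prod\lambda^{e_\lambda}=\fm\fa^2$ with $\fm$ square-free, so that $\fm|\fn(A)$. By Lemma~\ref{lemma:Gamma}(1) and Proposition~\ref{prop:M}(2), the point ${}^{\sigma}x$ is given by the pairs $(M_\lambda^{e_\lambda},M_\lambda^{e_\lambda-1})$. On a pair $(M_\lambda^i,M_\lambda^{i-1})$, the operator $t_\lambda$ lowers both superscripts by $2$, and by \eqref{eq:w} the operator $w_\lambda$ lowers both by $1$. Therefore $w_\fm t_\fa({}^{\sigma}x)=x$. As $w_\fm^2=t_\fm$, this can be written $t_{\fa\fm}({}^{\sigma}x)=w_\fm x$.

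Finally, $M^0\supset T$ because $1\in\Gamma$, and \eqref{eq:finite} says that
\[
M^0=\sum_j\mu_j\bigl(\fa_j^{-1}T(\lsup{\sigma_j}{A})\bigr),\qquad
M^{-1}=\sum_j\mu_j\bigl((\fa_j\fm_j)^{-1}T(\lsup{\sigma_j}{A})\bigr).
\]
Taking images in $V/T$, we arrive at the following theorem.

\begin{thm}\label{thm:orbit}
Let $A$ be a $k$-virtual $S$-variety with $\End(A)=S$. Define finite subgroups $H\subset H'$ of $A$ by
\[
H=\sum_{j=1}^r\mu_j\bigl(\lsup{\sigma_j}{A}[\fa_j]\bigr),\qquad
H'=\sum_{j=1}^r\mu_j\bigl(\lsup{\sigma_j}{A}[\fa_j\fm_j]\bigr).
\]
Then $A_0=A/H$ is $k$-virtual with $\End(A_0)=S$, and $C=H'/H$ is a structure of level $\fn(A)$ on it. The Galois orbit of $x=(A_0,C)$ is contained in $\tilde W_{\fn(A)}.x$. More precisely, if $\mu:\lsup{\sigma}{A}\to A$ is an $S$-linear isogeny and $\fd(\mu)=\fm\fa^2$ with $\fm$ square-free, then
\[
t_{\fa\fm}({}^{\sigma}x)=w_\fm x .
\]
In particular, for any ideal $\cI$ in the class of $(\fa\fm)^{-1}$, there is an $S$-linear isogeny $A_0\to\lsup{\sigma}{A_0}\otimes_R\cI$ with kernel $C[\fm]\subset C$.
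\end{thm}

\subsection{Comparison of Levels}

The level in \cite{Wu} is defined by means of trees. We check here that it equals $\fn(A)$. This serves only to match the statements, and no other proof depends on it.

The vertices of the $\lambda$-local tree of \cite[Sec.~2.1]{Wu} are classes of $S$-varieties that are $S$-linearly isogenous to $A$, where $B$ and $B'$ are identified if an $S$-linear isogeny maps $T_\lambda B$ onto some $\lambda^nT_\lambda B'$. Since $S$-linear quasi-isogenies between these varieties are unique up to $K^\times$, the vertices are the classes $[L]$ of lattices in $V_\lambda$ modulo powers of $\lambda$. Two vertices are adjacent if they have representatives $L\supset L'$ with $[L:L']=1$. By Lemma~\ref{lemma:Gamma}(1) the Galois action is that of $\Gamma$. The \emph{$\lambda$-centre} of $A$ is defined as the common middle vertex or edge of the longest paths with both ends in the orbit $\Gamma[T_\lambda]$. The level in \cite{Wu} is made up of the primes at which it is an edge.

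\begin{prop}
The $\lambda$-centre of $A$ is an edge if and only if $\lambda|\fn(A)$.
\end{prop}

\begin{proof}
The parity of $[T_\lambda:L]$ depends only on $[L]$ and changes along every edge. If $\lambda\nmid\fn(A)$, it is even throughout the orbit. All paths with ends in the orbit then have even length, so the centre is a vertex. Conversely, suppose the centre is a vertex $[L]$. As $\Gamma$ permutes the longest paths, it fixes $[L]$. So each $\gamma\in\Gamma$ satisfies $\gamma L=\lambda^nL$ for some $n$, and $\delta_\lambda(\gamma)=2n$.
\end{proof}

\subsection{Quotients of Shimura Varieties}

From now on $K$ is totally real, and $D$ is either $K$ or totally indefinite. Let $G$ be $\GL_2$ over $K$ in the first case and $D^\times$ in the second. Let $Sh_0(\fn)$ be the Shimura variety for $G$ whose level group is an Iwahori subgroup at the primes $\lambda|\fn$ that do not ramify in $D$, and is the unit group of a maximal order at all other primes. This is the Hilbert modular variety $Y_0(\fn)$ or the quaternionic variety $Sh_0(\cN)$ of \cite[Sec.~2.2]{Wu}.

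Like \cite{Wu}, we use its standard moduli interpretation \cite{Deligne,Milne} (see also \cite[Sec.~2]{TX} for the Hilbert case). Namely, $Sh_0(\fn)$ is a quasi-projective variety over $\QQ$, there is a Galois-equivariant bijection
\[
Sh_0(\fn)(\bar k)=\cY(\fn),
\]
and $\tilde W_\fn$ acts by automorphisms defined over $\QQ$. The usual formulation also mentions a weak polarisation and a condition on the Lie algebra. These add nothing on $\bar k$-points: every $S$-variety satisfies the condition and has a compatible polarisation, unique up to totally positive elements of $K$.

Set $Sh^+(\fn)=\tilde W_\fn\backslash Sh_0(\fn)$. Its $k$-points are the Galois-stable $\tilde W_\fn$-orbits in $\cY(\fn)$.

\begin{thm}\label{thm:moduli}
\begin{enumerate}
\item If $(B,C)$ lies above a $k$-point of $Sh^+(\fn)$, then $B$ is $k$-virtual relative to $S$. If $B$ is not of CM-type, it is $k$-virtual.
\item Let $A$ be a $k$-virtual Abelian variety of dimension $d[K:\QQ]$ with $\End^0(A)=D$. Then $A$ is $D$-linearly isogenous to a $k$-virtual $S$-variety $A_0$ that lies above a $k$-point of $Sh^+(\fn(A))$. Here $\fn(A)$ is the common level of the $S$-varieties $D$-linearly isogenous to $A$.
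\item If an $S$-variety $D$-linearly isogenous to this $A$ lies above a $k$-point of $Sh^+(\fn)$, then $\fn(A)|\fn$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Each conjugate of $(B,C)$ is $w(B,C)$ for some $w\in\tilde W_\fn$, and $w$ preserves the $S$-linear isogeny class of $B$. The second assertion is Lemma~\ref{lemma:extra}.

(2) Since $S\cap\End(A)$ has finite index in $S$, the subgroup $(S\cdot TA)/TA$ of $A$ is finite. The quotient of $A$ by it is $k$-virtual, and its endomorphism ring contains $S$, hence equals $S$. Apply Theorem~\ref{thm:orbit} to this quotient.

(3) We may assume that $A$ itself is an $S$-variety and that $y=\langle T,L'\rangle$ lies above the $k$-point. Let $\gamma=\mu\circ\sigma\in\Gamma$ and $\lambda\nmid\fn$. We have $\langle\gamma T,\gamma L'\rangle=wy$ for some $w\in\tilde W_\fn$. The operator $w$ changes $T_\lambda$ only by a power of $\lambda$, and an isomorphism between the two pairs is given by an element of $K^\times$. Thus $\gamma T_\lambda=\lambda^nT_\lambda$ for some $n$, and $\delta_\lambda(\gamma)$ is even.
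\end{proof}

Part (3) extends the minimality statement that Guitart and Molina \cite{GM} proved for surfaces.

\begin{rmk}\label{rmk:CM}
Part (1) is stated in \cite{Wu} without a proviso on CM points, and the proof there produces $S$-linear isogenies. At CM points no more can be asked. The curve $y^2=x^3-x$ gives a $\QQ$-point of level $1$ for $S=\ZZ$. If $\sigma$ is complex conjugation, an isogeny as in Definition~\ref{defn:virtual} would be a non-zero $\mu\in\ZZ[i]$ with $i\mu=-\mu i$, which is impossible.
\end{rmk}

\subsection{Examples}

\subsubsection{Two conjugate elliptic curves}
Let $S=\ZZ$, let $A$ be a non-CM elliptic curve whose $j$-invariant is quadratic over $k$, and let $\mu$ be a cyclic isogeny from the other conjugate to $A$. Write $\deg\mu=ma^2$ with $m$ square-free. Then $H$ and $H'$ are the subgroups of order $a$ and $am$ in the kernel of the dual of $\mu$. If $\deg\mu=8$, the dual is a chain of three $2$-isogenies, and $A/H\to A/H'$ is the middle one.

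\subsubsection{Level one}
Suppose that $\fd(\mu_j)=\fa_j^2$ for every $j$. Then $\fn(A)=R$ and $H'=H$, and Theorem~\ref{thm:orbit} gives $\lsup{\sigma_j}{A_0}\cong A_0\otimes_R\fa_j$. Thus the Galois group acts on the isomorphism class of $A_0$ through $\Cl(K)$, by the classes of the square roots of the ideals $\fd(\mu_j)$.

\begin{thebibliography}{99}

\bibitem{BF}
C.~J. Bushnell and A.~Fr\"ohlich, \emph{Non-abelian congruence Gauss sums and $p$-adic simple algebras}, Proc. London Math. Soc. (3) \textbf{50} (1985), 207--264.

\bibitem{CN}
J.~E. Cremona and F.~Najman, \emph{$\QQ$-curves over odd degree number fields}, Res. Number Theory \textbf{7} (2021). arXiv:2004.10054.

\bibitem{Deligne}
P.~Deligne, \emph{Travaux de Shimura}, in S\'eminaire Bourbaki 1970/71, Exp.~389, Vol. 244 of \emph{Lecture Notes in Math.}, 123--165, Springer (1971).

\bibitem{Elkies}
N.~D. Elkies, \emph{On elliptic $K$-curves}, in Modular curves and abelian varieties, Vol. 224 of \emph{Progr. Math.}, 81--91, Birkh\"auser (2004).

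\bibitem{ES}
J.~S. Ellenberg and C.~Skinner, \emph{On the modularity of $\QQ$-curves}, Duke Math. J. \textbf{109} (2001), 97--122.

\bibitem{GI}
O.~Goldman and N.~Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. \textbf{109} (1963), 137--177.

\bibitem{GM}
X.~Guitart and S.~Molina, \emph{Parametrization of abelian $K$-surfaces with quaternionic multiplication}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 1325--1330.

\bibitem{Milne}
J.~S. Milne, \emph{Points on Shimura varieties mod $p$}, in Automorphic forms, representations and $L$-functions, Vol. 33, Part 2 of \emph{Proc. Sympos. Pure Math.}, 165--184, Amer. Math. Soc. (1979).

\bibitem{Okumura}
Y.~Okumura, \emph{Parametrization of virtually $K$-rational Drinfeld modules of rank two}. arXiv:1910.14284.

\bibitem{Reiner}
I.~Reiner, Maximal orders, Academic Press (1975).

\bibitem{Ribet92}
K.~A. Ribet, \emph{Abelian varieties over $\QQ$ and modular forms}, in Algebra and topology 1992 (Taej\u on), 53--79, Korea Adv. Inst. Sci. Tech. (1992).

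\bibitem{Ribet94}
K.~A. Ribet, \emph{Fields of definition of abelian varieties with real multiplication}, in Arithmetic geometry, Vol. 174 of \emph{Contemp. Math.}, 107--118, Amer. Math. Soc. (1994).

\bibitem{Serre}
J.-P. Serre, Abelian $\ell$-adic representations and elliptic curves, Benjamin (1968).

\bibitem{TX}
Y.~Tian and L.~Xiao, \emph{$p$-adic cohomology and classicality of overconvergent Hilbert modular forms}, Ast\'erisque \textbf{382} (2016), 73--162.

\bibitem{Wu}
C.~Wu, \emph{Virtual Abelian varieties of $\GL_2$-type}. arXiv:1507.03069.

\end{thebibliography}

\end{document}
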